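\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{enumitem}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\let\sm=\smallsetminus

\begin{document}
\title{Three intersection sizes and hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $m(n,k,I)$ be the largest number of edges in a $k$-uniform hypergraph on $n$ vertices
whose pairwise intersections have their sizes in $I$. We show that for every three-element
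set $I$ there is a constant $c>0$, independent of $k$, such that $m(n,k,I)$ is either
$O(n^2)$ or $\Omega(n^{2+c})$. The second alternative holds precisely when a certain Steiner
system exists. In this case the general lower bounds on the exponent known so far tend to $2$
as $k$ grows. For $I=\{0,1,3\}$ we obtain the explicit exponents $11/5$ when
$k\equiv3\pmod 6$ and $67/33$ when $k\equiv1\pmod 6$. The general result rests on a
representation of arbitrary partite packings by perfect matchings, in which every block
generates components of a fixed size. We derive it from Wise's theorem on hyperbolic groups
with a quasiconvex hierarchy.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{$k$-graph} $H$ is a family of $k$-element subsets, called \emph{edges}, of a finite
set of \emph{vertices}. It is \emph{$I$-intersecting}, where $I$ is a set of nonnegative
integers, if any two distinct edges share a number of vertices that belongs to $I$. We write
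$m(n,k,I)$ for the largest number of edges in an $I$-intersecting $k$-graph on $n$ vertices.
All asymptotic notation refers to $n\to\infty$, and the implied constants may depend on $k$
and $I$.

The problem of estimating this function is due to Deza, Erd\H{o}s, and Frankl~\cite{DEF}.
Ray-Chaudhuri and Wilson~\cite{RW} proved $m(n,k,I)\le\binom n{|I|}$. Frankl~\cite{Fr86} showed
that every rational number $\alpha\ge1$ occurs as an exponent of growth, and Kupavskii and
Terekhov~\cite{KT} recently proved that $\log m(n,k,I)/\log n$ always converges. If $I$ is
fixed and $k$ is large, the bottom of the range is well understood: by a theorem of Babai and
Frankl~\cite{BF}, the function is then either $O(n)$ or $\Omega(n^2)$.

{\L}uczak, Polcyn, and Reiher~\cite{LPR} found sets $I$ for which all dense $I$-intersecting
hypergraphs are assembled from two building blocks, stars and thick cliques. In general one
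also meets building blocks coming from designs, and these are poorly understood already for
$|I|=3$, a case studied by Frankl~\cite{Fr84} and F\"uredi~\cite{Fu85}. Take $I=\{0,1,b\}$.
Then $m(n,k,I)=O(n^2)$ unless there is a Steiner system $S(2,b,k)$, and when there is one,
two kinds of constructions are available.

The first applies if the system embeds into a projective plane over a field, and it gives
$\Theta(n^3)$ edges. For $b=3$ this happens when $k=2^d-1$ or $k=3^d$, for instance, but such
embeddings are exceptional. The second applies to every Steiner system. R\"odl and
Tengan~\cite{RT} used it to get an exponent larger than $2$, and Shimizu and
Tokushige~\cite{ST} recently made this explicit by proving
\begin{equation}\label{eq:ST}
	m(n,k,\{0,1,b\})=\Omega\bigl(n^{2+(b-1)/(k-b)}\bigr)\,.
\end{equation}
As far as we know, this is the best general bound. Its exponent tends to $2$, and a count of
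parameters suggests that this cannot be avoided, because the $k$ points have to satisfy about
$k^2$ constraints.

Our main result shows that the exponent nevertheless stays away from $2$. Thus for three
intersection sizes the gap of Babai and Frankl is followed by a second one.

\begin{theorem}\label{thm:main}
	For every set $I=\{i_1,i_2,i_3\}$ of integers with $0\le i_1<i_2<i_3$ there is a constant
	$c>0$ such that the following holds for all $k>i_3$. If
	\[
		b=\frac{i_3-i_1}{i_2-i_1}\quad\text{and}\quad u=\frac{k-i_1}{i_2-i_1}
	\]
	are integers and a Steiner system $S(2,b,u)$ exists, then $m(n,k,I)=\Omega(n^{2+c})$.
	Otherwise $m(n,k,I)=O(n^2)$.
\end{theorem}

The second assertion is classical and the first one is new. By Wilson's theorem~\cite{Wil},
for large $u$ the Steiner system exists if and only if $b-1\mid u-1$ and
$b(b-1)\mid u(u-1)$. When $i_1=0$ our hypergraphs are regular apart from isolated vertices,
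so in the picture of~\cite{LPR} they belong with the thick cliques and not with the stars.

The constant $c$ that we obtain is extremely small. For triple systems a separate, elementary
argument gives reasonable values.

\begin{theorem}\label{thm:triples}
	Let $k\ge7$. If $k\equiv3\pmod6$, then $m(n,k,\{0,1,3\})=\Omega(n^{11/5})$. If
	$k\equiv1\pmod6$, then $m(n,k,\{0,1,3\})=\Omega(n^{67/33})$.
\end{theorem}

Neither theorem determines the exponent, and we do not know for which $k$ it equals $3$.
Our proof also leaves open the analogue of Theorem~\ref{thm:main} for the systems $S(t,b,k)$
with $t\ge3$, which are treated in~\cite{RT,ST} as well.

The heart of the proof of Theorem~\ref{thm:main} is a statement about perfect matchings
(Theorem~\ref{thm:match} below), which assumes no algebraic structure in the Steiner system.
The constraints imposed by the blocks are turned into relations of a group. The number of
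relations is large, but they overlap so little that the group is hyperbolic. A deep theorem
of Wise~\cite{Wi} then provides finite quotients, and these yield the matchings.

In Section~\ref{sec:match} we state the matching theorem and translate it into linear algebra.
Theorems~\ref{thm:main} and~\ref{thm:triples} are proved in Section~\ref{sec:dense}.
Section~\ref{sec:tools} supplies an auxiliary graph and the facts we need from geometric
group theory, and Section~\ref{sec:proof} contains the proof of the matching theorem.

\section{The matching theorem}\label{sec:match}

A \emph{packing} $(V,\cB)$ consists of a finite set $V$ of \emph{points} and a nonempty
family $\cB$ of subsets of $V$, called \emph{blocks}, such that every block has at least two
points and any two blocks share at most one. Two distinct points are \emph{collinear} if some
block contains both. A packing is a \emph{linear space} if any two points are collinear, and
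$S(2,b,u)$ denotes a linear space on $u$ points all of whose blocks have size $b$. A packing
is \emph{$b$-partite} if $V$ is partitioned into classes $V_1,\dots,V_b$ and every block has
exactly one point in each class.

\begin{theorem}[Matching Theorem]\label{thm:match}
	For every $b\ge3$ there is an integer $N$ with the following property. Given a $b$-partite
	packing $(V,\cB)$ and an integer $\Lambda$, there are a nonempty finite set $W$ and perfect
	matchings $M_v$ on $W$, one for each $v\in V$, such that
	\begin{enumerate}[label=\upshape(\roman*)]
		\item\label{it:m1} for every $B\in\cB$ all components of $\bigcup_{v\in B}M_v$ have $N$
			vertices, and for distinct $u,v\in B$ the components of $M_u\cup M_v$ have the same
			vertex sets;
		\item\label{it:m2} if $u,v\in V$ are distinct and not collinear, then every component
			of $M_u\cup M_v$ has at least $\Lambda$ vertices.
	\end{enumerate}
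\end{theorem}

What matters here is that $N$ does not depend on the packing. We postpone the proof to
Section~\ref{sec:proof} and turn to the consequence that we shall use.

\begin{definition}\label{dfn:model}
	Let $\kappa$ and $e$ be positive integers. A \emph{$(\kappa,e)$-model} of a packing
	$(V,\cB)$ is a family $(K_v)_{v\in V}$ of subspaces of a finite-dimensional vector space
	such that
	\begin{enumerate}[label=\upshape(\roman*)]
		\item\label{it:d1} $\dim K_v\le\kappa$ for every point $v$;
		\item\label{it:d2} $\dim\bigcap_{v\in B}K_v\ge e$ for every block $B$;
		\item\label{it:d3} for every vector $w\ne0$ its \emph{trace} $\{v\in V\colon w\in K_v\}$
			is a block or has at most one element.
	\end{enumerate}
\end{definition}

For example, independent one-dimensional spaces for the blocks generate a $(\kappa,1)$-model
in which $\kappa$ is the largest number of blocks through a point. We call it the
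\emph{trivial model}.

Two operations will be needed. First, models survive extensions of the field.
Indeed,~\ref{it:d3} says that $K_u\cap K_v=0$ for non-collinear $u,v$, and that for distinct
$u,v\in B\in\cB$ the space $K_u\cap K_v$ is contained in $K_x$ if $x\in B$ and meets $K_x$
trivially if $x\notin B$.

Second, given models of several subfamilies of $\cB$ over the same field, we can form their
direct sum, assigning the zero space to points that a summand does not use. The dimensions
in~\ref{it:d1} and~\ref{it:d2} add up. Condition~\ref{it:d3} holds for $\cB$, because the
trace of a vector is the intersection of the traces of its nonzero components.

\begin{prop}\label{prop:model}
	For every $b\ge3$ there is a constant $C$ such that each packing whose blocks have at most
	$b$ points has a $(\kappa,e)$-model over $\FF_2$ with $\kappa\le Ce$.
\end{prop}

\begin{proof}
	Suppose first that $(V,\cB)$ is $b$-partite, and apply Theorem~\ref{thm:match} with
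	$\Lambda=N|V|^2$. By taking disjoint copies we can make $|W|$ divisible by $2N$. For each
	non-collinear pair $\{u,v\}$ mark one vertex in every component of $M_u\cup M_v$. At most
	$|W|/(2N)$ vertices get marked. Let $K_v$ consist of the functions $W\to\FF_2$ that vanish
	at the marked vertices and are constant on each edge of $M_v$.

	Then $\dim K_v\le|W|/2$, and $K_u\cap K_v=0$ whenever $u$ and $v$ are not collinear. If
	$u,v$ are distinct points of a block $B$, then $K_u\cap K_v$ consists of the functions that
	vanish at the marked vertices and are constant on the components of $\bigcup_{x\in B}M_x$.
	So this space is contained in $K_x$ for all $x\in B$, and its dimension is at least
	$|W|/N-|W|/(2N)$. A point $x\notin B$ lies in the same class as some $u\in B$, whence
	$K_x\cap K_u=0$. We have thus found a $(Ne,e)$-model with $e=|W|/(2N)$.

	Next, let all blocks of $(V,\cB)$ have exactly $b$ points. For every colouring of $V$ with
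	$b$ colours the blocks receiving all colours, if there are any, form a $b$-partite packing.
	Replacing the models of these packings by direct powers, we may assume that all of them
	are $(Ne,e)$-models for the same $e$. Each block receives all colours in $b!\,b^{|V|-b}$ of
	the $b^{|V|}$ colourings. So the direct sum is a model of $(V,\cB)$ as required, with
	$C=Nb^b/b!$.

	Finally, smaller blocks can be enlarged by private new points, whose spaces we discard
	afterwards.
\end{proof}

\section{Dense hypergraphs}\label{sec:dense}

We now convert models into hypergraphs. For the trivial model the following argument is
essentially the proof of~\eqref{eq:ST} given in~\cite{ST}.

\begin{lemma}\label{lem:transfer}
	Let $(V,\cB)$ be a linear space with $k$ points and at least two blocks, and let $I$ contain
	$0$, $1$, and all block sizes. If $(V,\cB)$ has a $(\kappa,e)$-model over a finite field,
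	then
	\[
		m(n,k,I)=\Omega\bigl(n^{2+e/(\kappa-e)}\bigr)\,.
	\]
\end{lemma}

\begin{proof}
	Some point lies in two blocks, so $\kappa\ge2e$. Adding private direct summands, we arrange
	that $\dim K_v=\kappa$ for all $v$. Any two points are collinear and therefore
	$\dim(K_u+K_v)\le2\kappa-e$. Over every sufficiently large extension $\FF_q$ of the given
	field there is thus a linear map $\pi$ from the ambient space to $\FF_q^{2\kappa-e}$ which
	is injective on all the spaces $K_u+K_v$. If $w\in\pi(K_u)\cap\pi(K_v)$, then the preimages
	of $w$ in $K_u$ and in $K_v$ coincide. Hence the spaces $\pi(K_v)$ still satisfy
	Definition~\ref{dfn:model}\ref{it:d3}.

	Take as vertices the $kq^{\kappa-e}$ pairs $(v,Z)$, where $v\in V$ and $Z$ is a coset of
	$\pi(K_v)$. For $w\in\FF_q^{2\kappa-e}$ put
	\[
		h_w=\bigl\{(v,w+\pi(K_v))\colon v\in V\bigr\}\,.
	\]
	If $w\ne w'$, then $|h_w\cap h_{w'}|$ is the size of the trace of $w-w'$, which belongs to
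	$I$ and is less than $k$. So the sets $h_w$ form a regular $I$-intersecting $k$-graph with
	$q^{2\kappa-e}$ edges. As the available values of $q$ form a geometric progression, the
	lemma follows by adding isolated vertices.
\end{proof}

Together with Proposition~\ref{prop:model} this gives, with $c=1/C$, a result that covers any
number of intersection sizes.

\begin{theorem}\label{thm:linear}
	For every $b$ there is a constant $c>0$ such that the following holds. If some linear space
	on $k$ points has at least two blocks, all of size at most $b$, and $I$ contains $0$, $1$,
	and the sizes of these blocks, then $m(n,k,I)=\Omega(n^{2+c})$. \qed
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
	If $S(2,b,u)$ exists, Theorem~\ref{thm:linear} yields $\{0,1,b\}$-intersecting $u$-graphs
	with $\Omega(n^{2+c})$ edges, where $c$ depends only on $b$. Replace every vertex by
	$i_2-i_1$ copies and add the same $i_1$ new vertices to all edges. The result is an
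	$I$-intersecting $k$-graph.

	For completeness we recall the proof of the second assertion. By F\"uredi's
	theorem~\cite{Fu83}, every $k$-graph $H$ has a $k$-partite subhypergraph $H^*$ with
	$|H^*|=\Omega(|H|)$ such that the sets
	\[
		\{j\in[k]\colon h\cap h'\text{ meets the $j$th class}\}\,,
		\qquad h,h'\in H^*,\ h\ne h'\,,
	\]
	form a family $\cM$ closed under intersections. Let $H$ be $I$-intersecting. If some pair
	from $[k]$ is contained in no member of $\cM$, then an edge of $H^*$ is determined by two
	of its vertices and $|H|=O(n^2)$.

	Otherwise let $Z$ be the smallest member of $\cM$, and write $\langle x\rangle$ and
	$\langle x,y\rangle$ for the smallest members containing the indicated elements. For
	$x\notin Z$ and $y\notin\langle x\rangle$ the chain
	$Z\subsetneq\langle x\rangle\subsetneq\langle x,y\rangle$ must have the sizes
	$i_1,i_2,i_3$. So the sets $\langle x\rangle\sm Z$ partition $[k]\sm Z$ into $u$ parts.
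	Every member of size $i_3$ consists of $Z$ and $b$ parts, and any two parts lie in exactly
	one such member. This is a Steiner system $S(2,b,u)$.
\end{proof}

The rest of this section deals with Theorem~\ref{thm:triples} and does not use the Matching
Theorem. We assemble models of triple systems from two ingredients. In both of them $F$ is a
finite field and $\mu$ is a subgroup of $F^*$.

\begin{fact}\label{fact:conic}
	There are subspaces $A_x,R_x,T_x$ $(x\in\mu)$ of dimensions $3,2,1$, respectively, of a
	vector space over $F$ such that the traces with at least two elements are precisely the
	sets $\{A_x,A_y,R_{xy}\}$ with $x\ne y$ and the sets $\{A_x,R_{x^2},T_x\}$.
\end{fact}

\begin{proof}
	Consider the pairs $(f,g)$ of polynomials in $F[X]$ of degree at most $2$ for which $f(0)$
	is the coefficient of $X^2$ in $g$. Define $A_x$ by $f(x)=g(x)=0$ and $R_z$ by $g=zf$. Put
	\[
		w_{x,y}=\bigl((X-x)(X-y),\,xy(X-x)(X-y)\bigr)
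	\]
	and let $T_x$ be spanned by $w_{x,x}$. The dimensions are as stated, and the traces of the
	vectors $w_{x,y}$ are the listed sets.

	For $x\ne y$ the space $A_x\cap A_y$ is spanned by $w_{x,y}$, while $R_x\cap R_y=0$. A
	nonzero vector in $A_x\cap R_z$ has $f=aX^2+a'X+za\ne0$. Since $f$ has the nonzero root
	$x$, we have $a\ne0$, and the vector equals $a\,w_{x,z/x}$. So there are no further traces.
\end{proof}

\begin{fact}\label{fact:hex}
	Let $U$ and $U'$ be disjoint copies of $\mu$. Consider a packing with one block
	$\{x,y,t\}$ for every $(x,y)\in U\times U'$, where $t\notin U\cup U'$. Call such a point
	$t$ \emph{full} if, for some $z\in\mu$, it is the third point of exactly those pairs that
	satisfy $xy=z$. Suppose that every other third point lies in at most three blocks.

	Then the packing has a model over $F$ with $e=1$ in which the full points and the points of
	$U\cup U'$ have spaces of dimension $7$, and the space of any other point has dimension at
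	most the number of its blocks.
\end{fact}

\begin{proof}
	Put $s_1=(1,0)$, $s_2=(0,1)$, $s_3=(1,1)$ and consider the hexagon
	\[
		D=\{\alpha s_1+\beta s_2+\gamma s_3\colon\alpha,\beta,\gamma\in\{0,1,2,3\}\}\subseteq\ZZ^2\,.
	\]
	Write $(\Delta_{a,z}w)(d)=w(d+s_a)-zw(d)$, and let $L^a_z$ be the space of functions
	$w\colon D\to F$ for which $\Delta_{a,z}w$ vanishes wherever it is defined. It has
	dimension $7$, and $L^a_z\cap L^a_{z'}=0$ for $z\ne z'$. The \emph{character}
	$\chi_{x,y}(i,j)=x^iy^j$ lies in $L^1_x$, $L^2_y$, and $L^3_{xy}$. Any two of the three
	directions connect $D$, so the intersection of two spaces with different directions is
	spanned by a character.

	Two distinct characters differ on at least two of the vectors $s_a$. Hence, given six
	distinct characters, we can annihilate five of them but not the sixth by a product of
	operators $\Delta_{a,z}$ with at most three factors in each direction. Such a product can
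	be evaluated at the origin. It follows that any six characters are linearly independent on
	$D$. In the same way, if a combination of at most three characters with nonzero
	coefficients lies in $L^a_z$, then each of them does.

	Assign $L^1_x$ to $x\in U$, $L^2_y$ to $y\in U'$, and $L^3_z$ to the full point belonging
	to $z$. To any other point $t$ assign the span of the characters $\chi_{x,y}$ for which
	$\{x,y,t\}$ is a block. By the previous paragraph such a span meets the spaces of all other
	third points trivially. Its intersection with $L^1_x$ or $L^2_y$ is spanned by at most one
	character, since the blocks through $t$ share no further point. Thus a nonzero vector lying
	in two of the spaces is a multiple of some $\chi_{x,y}$, and its trace is the block
	containing $x$ and $y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:triples}]
	By Lemma~\ref{lem:transfer} it suffices to find a system $S(2,3,k)$ with a $(6,1)$-model
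	in the first case and with a $(34,1)$-model in the second. We work over a finite field
	containing all the roots of unity that occur.

	Let $k=3s$ with $s$ odd, and let $|\mu|=s$. Bose's triple system~\cite{Bo} on
	$\mu\times\ZZ_3$ has the blocks $\{x\}\times\ZZ_3$ and $\{(x,i),(y,i),(z,i+1)\}$, where
	$x\ne y$ and $z^2=xy$. For each $i\in\ZZ_3$ use Fact~\ref{fact:conic}, assigning $A_x$ to
	$(x,i)$, $R_{x^2}$ to $(x,i+1)$, and $T_x$ to $(x,i+2)$. The direct sum of these three
	families is a $(6,1)$-model.

	Now let $k\equiv1\pmod6$. For $k\le67$ the trivial model suffices, so assume $k\ge73$.
	Choose $j\in\{0,1,2,3\}$ with $k+1+6j\equiv8\pmod{24}$ and put $s=(k+1+6j)/8$. Then
	$s\equiv1\pmod3$ and $s>4j$. Take disjoint copies $U_0,\dots,U_3,C_0$ of $\ZZ_s$ and further
	sets $C_1,C_2,C_3$ of sizes $s-2j-1$, $s-2j$, $s-2j$. These are $k$ points altogether. Write
	$x_a$ for the copy of $x$ in $U_a$, and put $\Phi_1=\{01,23\}$, $\Phi_2=\{02,13\}$,
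	$\Phi_3=\{03,12\}$. We take the following blocks.
	\begin{enumerate}[label=\upshape(\alph*)]
		\item\label{it:b1} The triples $\{x_a,y_a,z\}$ with $x\ne y$ and $z=x+y\in C_0$.
		\item\label{it:b2} The triples $\{x_a,x_{a'},z\}$ with $aa'\in\Phi_1$ and $z=2x\in C_0$.
		\item\label{it:b3} For all $a<a'<a''$, the translates of $j$ base triples
			$\{0_a,\alpha_{a'},\beta_{a''}\}$. We choose them so that the $2j$ differences arising
			between any two of the sets $U_a$ are distinct and nonzero. This can be done greedily,
			as at most $4j$ values are forbidden at any step.
		\item\label{it:b4} For $aa'\in\Phi_i$ exactly $|C_i|$ differences between $U_a$ and
			$U_{a'}$ are still unused. Match them with the points of $C_i$, and complete each pair
			having such a difference by the corresponding point.
		\item\label{it:b5} The blocks of Bose's system on $C_0\cup\dots\cup C_3$, a set of size
			$4s-6j-1\equiv3\pmod6$.
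	\end{enumerate}
	Every pair of points is covered exactly once.

	Let $\zeta$ have order $s$. For each $a$ apply Fact~\ref{fact:conic}, assigning
	$A_{\zeta^x}$ to $x_a$, $R_{\zeta^z}$ to $z\in C_0$, and $T_{\zeta^x}$ to $x_{a'}$, where
	$\{a,a'\}\in\Phi_1$. This takes care of~\ref{it:b1} and~\ref{it:b2}. For each pair $a<a'$
	apply Fact~\ref{fact:hex} to the blocks meeting both $U_a$ and $U_{a'}$, identifying $x_a$
	with $\zeta^{-x}$ and $y_{a'}$ with $\zeta^y$. The third points from~\ref{it:b4} are full,
	those from~\ref{it:b3} lie in $j\le3$ of these blocks, and those from~\ref{it:b2} in at most
	two. Finally, take the $(6,1)$-model of~\ref{it:b5}.

	In the direct sum of all these families a point of $U_a$ has a space of dimension at most
	$3+1+3\cdot7+3\cdot3=34$. For $C_0$ the bound is $4\cdot2+2\cdot2+6=18$, and for the other
	sets $C_i$ it is $2\cdot7+6=20$.
\end{proof}

\section{Tools}\label{sec:tools}

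Three ingredients enter the proof of the Matching Theorem. The first is a graph that will
serve as the component generated by a block. The other two are known results of geometric
group theory.

\subsection{Graphs with sparse cuts}
Call a finite bipartite multigraph \emph{perfectly $b$-coloured} if its edges are partitioned
into $b$ perfect matchings, the \emph{colours}, any two of which form a Hamilton cycle. The
\emph{cut} of a vertex set $S$ is the set of edges between $S$ and its complement
$\overline S$. It is \emph{sparse} if no path with at most four edges contains two of its
edges.

\begin{lemma}\label{lem:graph}
	For every $b\ge3$ there is a perfectly $b$-coloured graph $P$ of girth at least $8$ in which
	every edge belongs to a sparse cut.
\end{lemma}

\begin{proof}
	Let $P_0$ be perfectly $b$-coloured, with all edges oriented from one vertex class to the
	other, and let $\varphi$ map its edges to a finite abelian group $A$. The corresponding
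	\emph{lift} has vertex set $V(P_0)\times A$. Each oriented edge $f=pp'$ gives rise to the
	edges from $(p,a)$ to $(p',a+\varphi(f))$, $a\in A$, which inherit its colour. The
	\emph{value} of a closed walk in $P_0$ is the signed sum of $\varphi$ along it. If the value
	of each two-coloured Hamilton cycle generates $A$, then the lift is perfectly $b$-coloured.

	For a set $E$ of edges let $\varphi_E$ assign distinct powers of $2$ to the edges in $E$ and
	zero to all others. Modulo a sufficiently large prime, every cycle meeting $E$ then has a
	nonzero value.

	If $E$ contains all edges, the lift is perfectly $b$-coloured and has larger girth than
	$P_0$. Indeed, its cycles project to closed non-backtracking walks of value zero, and such a
	walk cannot be as short as the girth of $P_0$, for then it would be a cycle. Start with $b$
	parallel edges and repeat this step. We reach a perfectly $b$-coloured graph $P_1$ of girth
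	at least $8$ that is as large as we wish. Since $P_1$ is $b$-regular, we can then extend
	every edge $f$ greedily to a set $E_f$ consisting of one edge of each colour, no two of
	which lie on a path with at most four edges.

	Choose distinct large primes $\ell_f$ for the edges $f$ of $P_1$, and let $P$ be the lift of
	$P_1$ given by the maps $\varphi_{E_f}$ and the group $A=\prod_f\ZZ_{\ell_f}$. Every
	two-coloured Hamilton cycle of $P_1$ meets each $E_f$. Its value is therefore nonzero in all
	coordinates and generates $A$. So $P$ is perfectly $b$-coloured, and its girth is at
	least~$8$.

	Let an edge of $P$ lie over $f$, and let $S$ be the set of vertices that have the same
	$f$-coordinate as one chosen end of this edge. The cut of $S$ contains the given edge, and
	all its edges lie over $E_f$. A path in $P$ with at most four edges projects bijectively
	onto a path in $P_1$, so the cut is sparse.
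\end{proof}

The use of covering graphs to produce cuts of this kind is borrowed from graphical small
cancellation theory (see~\cite{Wi,AO}). The primes serve to keep the two-coloured cycles
connected.

\subsection{Negatively curved complexes}
Let $X$ be a finite connected simplicial complex of dimension $2$ whose edges have lengths
and whose triangles are hyperbolic triangles with these side lengths. The link of a vertex is
a graph whose edge lengths are the angles at this vertex. We say that $X$ is \emph{negatively
curved} if all cycles in all links have length at least $2\pi$.

A subcomplex $Y$ is \emph{locally convex} if, at every vertex of $Y$, each path of length less
than $\pi$ in the link of $X$ with both ends in the link of $Y$ stays in the link of $Y$.
Intersections and components of locally convex subcomplexes are locally convex. A finitely
generated subgroup of a finitely generated group is \emph{undistorted} if its inclusion is a
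quasi-isometric embedding for the word metrics.

\begin{fact}\label{fact:cat}
	If $X$ is negatively curved, then $\pi_1(X)$ is a hyperbolic group. If, moreover, $Y$ is a
	connected locally convex subcomplex, then $\pi_1(Y)$ injects into $\pi_1(X)$ and its image is
	undistorted.
\end{fact}

This is standard, and we indicate where the ingredients can be found in~\cite{BH}. By the
link condition (II.5.2 and II.5.6) and the Cartan--Hadamard theorem (II.4.1), the universal
cover of $X$ is a CAT$(-1)$ space. Small balls are cones over links (I.7.16), so the inclusion
of $Y$ is a local isometry. Hence it lifts to an isometric embedding of universal covers
(II.4.14). Both assertions now follow from the \v{S}varc--Milnor lemma (I.8.19).

\subsection{Hierarchies}
The class of groups having a \emph{quasiconvex hierarchy} is defined recursively. The trivial
group belongs to it. So does the fundamental group of a finite graph of groups whose vertex
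groups belong to the class and whose edge groups are finitely generated and undistorted in the
whole group. In particular, finitely generated free groups have a quasiconvex hierarchy.

It makes no difference if one splits along a single edge at a time, as is done in~\cite{Wi},
because an undistorted subgroup is undistorted in every finitely generated intermediate group.
Wise~\cite[Theorem~13.3]{Wi} (see also~\cite[Theorem~10.2]{Ag}) proved that hyperbolic groups
with a quasiconvex hierarchy are virtually special, and virtually special groups are residually
finite~\cite{HW}. We only need the combination of these results.

\begin{theorem}[Wise]\label{thm:wise}
	Every hyperbolic group with a quasiconvex hierarchy is residually finite. That is, for every
	finite set of its non-identity elements there is a finite quotient in which none of them
	becomes trivial.
\end{theorem}

\section{Proof of the Matching Theorem}\label{sec:proof}

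Fix $b\ge3$, take the graph $P$ from Lemma~\ref{lem:graph} with colours $1,\dots,b$, and set
$N=|V(P)|$. Let $(V,\cB)$ be a packing with classes $V_1,\dots,V_b$, and let $\Lambda$ be
given.

We replace every edge of $P$ of colour $i$ by parallel edges indexed by $V_i$. Each block then
selects a copy of $P$, over which we erect a cone. This is a graphical small cancellation
complex in the sense of Gromov~\cite{Gr}. Formally, $X$ has three kinds of vertices:
\begin{itemize}
	\item the vertices $p$ of $P$;
	\item the \emph{midpoints} $(f,v)$, where $f$ is an edge of $P$ of some colour $i$ and
		$v\in V_i$;
	\item the blocks $B\in\cB$.
\end{itemize}
We join $p$ to $(f,v)$ if $p\in f$, we join $B$ to $(f,v)$ if $v\in B$, and we join every $B$
to every $p$. All triangles $\{p,(f,v),B\}$ of this graph are filled in. Each of them is given
the shape of the hyperbolic triangle with angles
\[
	\frac\pi3\ \text{ at }p\,,\qquad\frac\pi2\ \text{ at }(f,v)\,,\qquad\frac\pi8\ \text{ at }B\,,
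\]
which exists because these angles sum to less than $\pi$. All edges of the same type get the
same length. The complex $X$ is finite and connected.

\begin{claim}\label{cl:curved}
	The complex $X$ is negatively curved.
\end{claim}

\begin{proof}
	Every $p$ lies on exactly one edge of each colour. So its link is the incidence graph of
	points and blocks of the packing, with edges of length $\pi/3$. Two blocks share at most one
	point, and hence this graph has girth at least $6$. The link of $(f,v)$ is the complete
	bipartite graph between the two ends of $f$ and the blocks containing $v$, with edges of
	length $\pi/2$. The link of $B$ is obtained from $P$ by subdividing every edge once. It has
	girth at least $16$ and edges of length $\pi/8$.
\end{proof}

For $S\subseteq V(P)$ let $X_S$ be the subcomplex induced by $S$, the midpoints $(f,v)$ with
$f\cap S\ne\varnothing$, and all blocks. A simplex contains at most one vertex of $P$ and at
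most one midpoint, and therefore
\begin{equation}\label{eq:union}
	X=X_S\cup X_{\overline S}\,.
\end{equation}

\begin{claim}\label{cl:convex}
	If the cut of $S$ is sparse, then $X_S$ is locally convex.
\end{claim}

\begin{proof}
	At a vertex $p\in S$ the links of $X_S$ and $X$ are equal. At a midpoint $(f,v)$ of $X_S$
	the link of $X_S$ misses at most one end of $f$. A path that leaves this link and returns to
	it has to run from one block through the missing end to another block, so its length is at
	least $\pi$.

	At a block, the link of $X_S$ is the part of the subdivided graph $P$ induced by $S$ and the
	midpoints of the edges meeting $S$. A path that leaves it and returns has to pass through
	the midpoints of two distinct edges of the cut. As the cut is sparse, these are at least $8$
	edges of the link apart, which again amounts to a length of at least $\pi$.
\end{proof}

\begin{claim}\label{cl:rf}
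	The group $\pi_1(X)$ is residually finite.
\end{claim}

\begin{proof}
	The group is hyperbolic by Claim~\ref{cl:curved} and Fact~\ref{fact:cat}. In view of
	Theorem~\ref{thm:wise} it remains to exhibit a quasiconvex hierarchy. Choose
	$S_1,\dots,S_r\subseteq V(P)$ whose cuts are sparse and cover all edges of $P$. A
	\emph{piece of level $i$} is a component of a complex
	\[
		X_{T_1}\cap\dots\cap X_{T_i}\,,\qquad\text{where }T_j\in\{S_j,\overline{S_j}\}
		\text{ for all }j\le i\,.
	\]
	The only piece of level $0$ is $X$. All pieces are locally convex by Claim~\ref{cl:convex}.
	We show by downward induction on $i$ that their fundamental groups have quasiconvex
	hierarchies.

	A piece $Y$ of level $r$ does not contain both ends of any edge of $P$. So for every
	triangle $\{p,(f,v),B\}$ of $Y$ the edge between $(f,v)$ and $B$ lies in no other triangle of
	$Y$. Collapsing all triangles from these edges, we see that $Y$ is homotopy equivalent to a
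	finite graph. Thus $\pi_1(Y)$ is a finitely generated free group.

	Now let $Y$ be a piece of level $i<r$. By~\eqref{eq:union} it is the union of
	\[
		Y^+=Y\cap X_{S_{i+1}}\quad\text{and}\quad Y^-=Y\cap X_{\overline{S_{i+1}}}\,,
	\]
	and the components of these two complexes are pieces of level $i+1$. The components of
	$Y^+\cap Y^-$ are locally convex. By Fact~\ref{fact:cat} their fundamental groups, like those
	of all pieces, inject into $\pi_1(X)$ as undistorted subgroups. By van Kampen's theorem
	$\pi_1(Y)$ is therefore the fundamental group of a finite graph of groups, with a vertex for
	each component of $Y^+$ and of $Y^-$, and an edge for each component of $Y^+\cap Y^-$. The
	vertex groups have quasiconvex hierarchies by induction. The edge groups are undistorted in
	$\pi_1(X)$ and hence in $\pi_1(Y)$. This completes the induction.
\end{proof}

For a point $v$ let $\Gamma_v$ be the subgraph of $X$ formed by the edges joining the midpoints
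$(f,v)$ to the ends of $f$. It is a subdivided perfect matching on $V(P)$. For distinct points
$u$ and $v$ the graph $\Gamma_u\cup\Gamma_v$ is thus a disjoint union of cycles.

\begin{claim}\label{cl:order}
	If $u$ and $v$ are not collinear, then each of these cycles represents an element of infinite
	order in $\pi_1(X)$.
\end{claim}

\begin{proof}
	In the link of a midpoint the two directions of the cycle are at distance at least $\pi$.
	In the link of a vertex $p$ they correspond to the points $u$ and $v$ of the incidence
	graph. These have no common neighbour, so their distance is at least $4\pi/3$. Hence the
	cycle is locally convex, and Fact~\ref{fact:cat} applies.
\end{proof}

There are finitely many cycles as in Claim~\ref{cl:order}. By Claim~\ref{cl:rf} the group
$\pi_1(X)$ has a finite quotient in which each of the corresponding elements has order at
least $\Lambda$. Let $\widehat X\to X$ be the associated finite regular covering, and let $W$
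be the set of vertices of $\widehat X$ lying over $V(P)$. The preimage of $\Gamma_v$ is a
subdivided perfect matching on $W$, and we take this matching as $M_v$.

If $u$ and $v$ are not collinear, then every component of $M_u\cup M_v$ covers a cycle of
$\Gamma_u\cup\Gamma_v$. The degree of this covering is the order of the corresponding element
in the quotient. So the component has at least $\Lambda$ vertices, which
is condition~\ref{it:m2} of the theorem.

Finally, let $B$ be a block. The graph $\bigcup_{v\in B}\Gamma_v$ is a subdivided copy of $P$,
and it lies in the cone with apex $B$. This cone is simply connected, so its preimage in
$\widehat X$ consists of disjoint copies of it. Consequently $\bigcup_{v\in B}M_v$ is a disjoint
union of copies of $P$ whose colours are the matchings $M_v$. Each copy has $N$ vertices and is
connected by any two colours. This establishes condition~\ref{it:m1}, and
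Theorem~\ref{thm:match} is proved. \qed

\end{document}
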